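\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\px}{\partial_x}
\newcommand{\pt}{\partial_t}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ns}[1]{\|#1\|_{*}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\step}[1]{\medskip\noindent\textit{Step #1}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Multi-solitons of the fractional KdV equation]{On the uniqueness and
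regularity of multi-solitons of the Dispersion Generalized Benjamin-Ono
Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the solutions of the dispersion generalized Benjamin-Ono, or
fractional Korteweg-de Vries, equation that behave for large times like a sum
of solitary waves with distinct speeds.

For the generalized KdV equation, Martel proved that such a solution is smooth
and is determined by its speeds and phases. When the dispersion is fractional
the waves decay only algebraically. Multi-solitons have been constructed in
that setting by Eychenne, who left their uniqueness and smoothness open.

We prove both properties for every mass-subcritical integer power and every
order of dispersion in the subcritical range. No rate of convergence is
assumed. The proof places commutator expansions in weighted energy estimates
that are run backward from $t=+\infty$.
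\end{abstract}
\maketitle

\section{Introduction}
This work classifies the pure multi-soliton solutions of the \emph{dispersion
generalized Benjamin-Ono equation}, also known as the fractional Korteweg-de
Vries (KdV) equation,
\begin{equation}\label{eq}
\pt u-D^{\alpha}\px u+\px(u^{p})=0,\qquad x,t\in\R.
\end{equation}
Here $u$ is real valued and $D^{s}$ is the Fourier multiplier with symbol
$|\xi|^{s}$. We work in the mass-subcritical range
\begin{equation}\label{range}
0<\alpha<2,\qquad p\in\{2,3,4\},\qquad p<2\alpha+1.
\end{equation}
Thus $\alpha>\frac12$ if $p=2$, $\alpha>1$ if $p=3$, and $\alpha>\frac32$ if
$p=4$. For $p=2$, the values $\alpha=1$ and $\alpha=2$ give the Benjamin-Ono
(BO) and KdV equations.

Let $Q$ be the even positive ground state of $D^{\alpha}Q+Q=Q^{p}$, and set
$Q_{c}(x)=c^{1/(p-1)}Q(c^{1/\alpha}x)$. Then $Q_{c}(x-ct)$ solves \eqref{eq}
for each $c>0$. Throughout the paper we fix $N\geq2$, speeds
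$0<c_{1}<\dots<c_{N}$, and signs $\sigma_{j}\in\{\pm1\}$, with $\sigma_{j}=1$
unless $p=3$. For $r\in\R^{N}$ we write
\[
R[r]=\sum_{j=1}^{N}\sigma_{j}Q_{c_{j}}(\cdot-r_{j}).
\]

The model for our results is a theorem of Martel on the generalized KdV
equation.

\begin{thm}[\cite{Mar}]\label{martel}
Let $\alpha=2$, $p\in\{2,3,4,5\}$, $\sigma_j=1$ and $x_{1},\dots,x_{N}\in\R$.
There exist $T_{0}$ and exactly one solution $U\in C([T_{0},\infty):H^{1})$
of \eqref{eq} such that
\[
\lim_{t\to+\infty}\big\|U(t)-R[(c_{j}t+x_{j})_{j}]\big\|_{H^{1}}=0.
\]
This solution is smooth, and the convergence is exponential in every $H^{s}$.
\end{thm}

The construction in \cite{Mar} combines the compactness method of Merle
\cite{Mer} with the monotonicity formulas of Martel, Merle and Tsai
\cite{MMT}. Classification theorems were later obtained for supercritical
powers by Combet \cite{Com} and for the Zakharov-Kuznetsov equation by Valet
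\cite{Val}. For Schr\"odinger equations, C\^ote and Friederich \cite{CF}
proved uniqueness under an assumed rate of convergence. In all these works the
solitary waves decay exponentially.

For $\alpha<2$ the function $Q$ decays like $|x|^{-1-\alpha}$. The BO equation
is completely integrable, its multi-solitons are explicit, and their stability
is well understood; see \cite{KM,BKV}. No such structure is known for the
other values of $\alpha$. The closest result to ours is due to Eychenne.

\begin{thm}[\cite{Eyc}]\label{eychenne}
Let $p=2$ and $\frac12<\alpha<2$, and assume that \eqref{eq} is globally
well-posed in $H^{\alpha/2}$. There exist a solution $U$ and functions
$\rho_{j}$ such that, for large $t$,
\[
\|U(t)-R[\rho(t)]\|_{H^{\alpha/2}}\lesssim t^{-\alpha/2},\qquad
|\rho_{j}(t)-c_{j}t|\leq t^{1-\alpha/4}.
\]
\end{thm}

Three questions are raised in the remarks that follow this theorem in
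\cite{Eyc}: whether $\rho_{j}(t)$ has an expansion more complicated than
$c_{j}t$, whether $U$ is smooth, and whether $U$ is unique. We answer all
three. (Pairs of waves with equal limiting speeds, which we do not consider,
are constructed in \cite{EV}.)

We first specify the class of solutions. An \emph{energy solution} on
$[T,\infty)$ is a function $u\in C([T,\infty):H^{\alpha/2})$ that, on each
compact interval, is a uniform limit in $H^{\alpha/2}$ of $H^{\infty}$
solutions of \eqref{eq}. Every solution in $C([T,\infty):H^{s})$ with
$s>\frac32$ is an energy solution. So is every solution given by the global
theory in $H^{\alpha/2}$, for instance by \cite{IK,HIKK,MPV} when $p=2$ and
$\frac67<\alpha<2$, and by \cite{Guo} when $p=3$. Put
\[
\gamma_{0}=1+\alpha\quad\text{if }p=2,\qquad
\gamma_{0}=\alpha\quad\text{if }p=3,4.
\]
By \eqref{range}, $\gamma_{0}>1$. Our first result produces smooth
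multi-solitons with prescribed phases.

\begin{thmx}\label{A}
Assume \eqref{range} and let $x_{1},\dots,x_{N}\in\R$. There exist $T_{0}>0$,
a solution $U\in C^{\infty}([T_{0},\infty):H^{\infty})$ of \eqref{eq}, and
$\rho\in C^{1}([T_{0},\infty):\R^{N})$ with the following property. For every
$\ell\geq0$, every $\gamma\in(1,\gamma_{0})$ and all $t\geq T_{0}$,
\begin{gather}
\|U(t)-R[\rho(t)]\|_{H^{\ell}}\leq C_{\ell,\gamma}\,t^{-\gamma},\label{A1}\\
|\dot\rho_{j}(t)-c_{j}|\leq C_{\gamma}\,t^{-\gamma},\qquad
|\rho_{j}(t)-c_{j}t-x_{j}|\leq C_{\gamma}\,t^{1-\gamma}.\label{A2}
\end{gather}
The positions $\rho_{j}(t)$ are those for which $U(t)-R[\rho(t)]$ is
orthogonal in $L^2$ to each $Q_{c_{j}}'(\cdot-\rho_{j}(t))$.
\end{thmx}

Our main result says that there are no other multi-solitons.

\begin{thmx}\label{B}
Assume \eqref{range}. Let $u$ be an energy solution on $[T,\infty)$. Suppose
that for some continuous $r:[T,\infty)\to\R^{N}$,
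\begin{equation}\label{hypB}
\lim_{t\to+\infty}\|u(t)-R[r(t)]\|_{H^{\alpha/2}}=0,\qquad
\lim_{t\to+\infty}|r_{i}(t)-r_{j}(t)|=\infty\quad(i\neq j).
\end{equation}
Then the limits $x_{j}=\lim_{t\to+\infty}(r_{j}(t)-c_{j}t)$ exist. Moreover,
$u$ coincides with the solution $U$ of Theorem \ref{A} with these phases at
all times at which both are defined.
\end{thmx}

The method comes from the work of Mendez \cite{Men} on propagation of
regularity for \eqref{eq}. He inserts the commutator expansions of Ginibre and
Velo \cite{GV1,GV2} into an energy estimate with a monotone moving weight. At
each order of differentiation the dispersion then yields an explicit smoothing
term of Kato type \cite{Kat2}, and a remainder controlled by a low norm. We use
this principle with decreasing weights and backward in time, at two different
scales.

The first scale is that of a single wave. The $H^{\ell}$ energy identity for
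$z=u-R[\rho]$ contains $\int\px(R[\rho]^{p-1})(\px^{\ell}z)^{2}$, whose
coefficient is not small. Gronwall's inequality would therefore lose an
exponential factor, which an algebraic rate cannot compensate. We attach a
weight to each wave and absorb this term by the smoothing effect, at the cost
of $\|z\|_{L^{2}}^{2}$. The loss is then only $t^{1/2}$, for every $\ell$, and
interpolation recovers almost all of it. Kato smoothing was used earlier to
prove the regularity of non-dispersive solutions of the generalized KdV
equation in \cite{LM,Fri}.

The second scale is the distance between the waves, which is of order $t$.
Since \eqref{hypB} contains no rate, the terms of size $t^{-1}$ in the energy
estimate cannot be treated as errors. We use the localized energy of
\cite{Mar}, and the expansions show that these terms have a sign while the
remainders are integrable in time. Related weighted commutator estimates were
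proved in \cite{KM,KMR,Eyc}.

One more difficulty comes from the translation of the individual waves, which
costs an integration in time. For $\alpha\leq1$, shifting only the profiles
$Q_{c_j}$ creates an error too large to pay for it. We compare $u$ instead
with $\sum_{j}\chi_{j}U(\cdot-y_{j})$, where $\chi_{j}$ is a partition of
unity, so that each wave is shifted together with the part of $U$ around it.

\begin{rem}
\begin{itemize}
\item[(I)] Neither theorem uses well-posedness in the energy space. In
particular, Theorem \ref{A} removes that assumption from Theorem
\ref{eychenne}.
\item[(II)] For $p=2$ the exponent $\gamma_{0}=1+\alpha$ is optimal; see
Corollary \ref{sharp}.
\item[(III)] The symmetry $u(x,t)\mapsto u(-x,-t)$ gives the same statements
as $t\to-\infty$. We do not treat the critical and supercritical cases
$p\geq2\alpha+1$.
\end{itemize}
\end{rem}

The translation of $U$ by $(\tau,y)$ in time and space has phases
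$x_{j}-c_{j}\tau+y$. For $N=2$ every pair of phases is reached in this way, so
Theorem \ref{B} has the following consequence.

\begin{cor}
Assume \eqref{range} and $N=2$. For given speeds and signs, the energy solution
satisfying \eqref{hypB} is unique for large times, up to translations in time
and space.
\end{cor}

Section 2 sets the notation. Section 3 collects the facts we need about ground
states and proves the commutator expansions. Section 4 contains the weighted
energy estimate on which both theorems rest. Theorem \ref{A} is proved in
Section 5 and Theorem \ref{B} in Section 6.

\section{Notation}
We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|_{2}$ for the real scalar product
and the norm of $L^{2}(\R)$, and
\[
\ns{f}=\|f\|_{H^{\alpha/2}},\qquad H^{\infty}=\bigcap_{s\geq0}H^{s}(\R),
\qquad\langle x\rangle=(1+x^{2})^{1/2},\qquad\beta=\min\{\alpha,1\}.
\]
A \emph{smooth solution} is one that is continuous in time with values in
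$H^{\infty}$. A prime denotes $\px$, a dot denotes a time derivative, and
$[A;B]=AB-BA$. Integrals without limits are taken in $x$ over $\R$.

The notation $X\lesssim Y$ means $X\leq CY$. The constant may depend on
$\alpha$, $p$, the speeds and other fixed parameters, but not on time or on the
length of the time interval.

By \eqref{range} we may fix, once and for all, a number $\nu$ with
\begin{equation}\label{nu}
1<\nu<\min\big\{\alpha+\tfrac12,\ \tfrac32,\ \gamma_{0}\big\}.
\end{equation}
Note that $\nu<1+\beta$. We will often use that $H^{\alpha/2}\subset L^{q}$ for
$2\leq q\leq2p$, and that $H^{\alpha}\subset L^{\infty}$.

\section{Preliminary}
The only local theory we need is the classical one.

\begin{thm}[\cite{Kat1,Sau}]\label{local}
Equation \eqref{eq} is locally well-posed in $H^{s}$ for $s>\frac32$. Data in
$H^{\infty}$ give smooth solutions, which can be continued in either time
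direction as long as their $H^{2}$ norm stays bounded.
\end{thm}

The next properties of the ground state are due to Frank and Lenzmann.

\begin{thm}[\cite{FL}]\label{ground}
Assume \eqref{range}. Then $Q\in H^{\alpha+1}$ and
\begin{equation}\label{decay}
Q(x)+\langle x\rangle|Q'(x)|\lesssim\langle x\rangle^{-1-\alpha}.
\end{equation}
The operator $L=D^{\alpha}+1-pQ^{p-1}$ has exactly one negative eigenvalue,
counted with multiplicity, and its kernel is spanned by $Q'$.
\end{thm}

Since $p$ is an integer, the equation for $Q$ gives $Q\in H^{\infty}$. Cut off
$Q$ and $Q'$ to the region $|x|>d/2$ and interpolate between $L^{2}$ and a high
Sobolev norm. By \eqref{decay} and \eqref{nu} we obtain, for all $\ell\geq0$
and $d\geq1$,
\begin{equation}\label{tails}
\|Q\|_{H^{\ell}(|x|>d)}\lesssim d^{-\nu},\qquad
\|Q'\|_{H^{\ell}(|x|>d)}\lesssim d^{-1-\nu},\qquad
|Q^{(\ell)}(x)|\lesssim\langle x\rangle^{-1-\alpha}.
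\end{equation}
For the last bound we used Sobolev's embedding and the exponent
$\frac32+\alpha-\varepsilon$ that the interpolation gives for $Q'$.

Next, $L(\partial_{c}Q_{c}|_{c=1})=-Q$, and
$\partial_{c}\|Q_{c}\|_{2}^{2}>0$ because $p<2\alpha+1$. By Theorem
\ref{ground} and Weinstein's argument \cite{Wei}, there is $\kappa>0$ such that
\begin{equation}\label{coer}
\ip{Lf}{f}\geq\kappa\ns{f}^{2}
-\kappa^{-1}\big(\ip{f}{Q}^{2}+\ip{f}{Q'}^{2}\big),
\qquad f\in H^{\alpha/2}.
\end{equation}

We shall modulate the positions of the waves by the following standard lemma.

\begin{lem}\label{mod}
There exist $\varepsilon_{0},d_{0}\in(0,1)$ with the following property. Let
$|r_{i}-r_{j}|\geq\varepsilon_{0}^{-1}$ for $i\neq j$. Let $y\mapsto B(y)$ be a
$C^{1}$ map from $\{y\in\R^N:|y|\leq1\}$ to $L^{2}$ such that $B(y)-R[r+y]$ and
its first derivatives in $y$ have $L^{2}$ norm at most $\varepsilon_{0}$. If
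$\|f-B(0)\|_{2}\leq\varepsilon_{0}$, there is a unique $y$ with $|y|\leq d_{0}$
such that
\begin{equation}\label{orth0}
\ip{f-B(y)}{\sigma_{j}Q_{c_{j}}'(\cdot-r_{j}-y_{j})}=0,\qquad j=1,\dots,N.
\end{equation}
It depends continuously on $f$, and $|y|\lesssim\|f-B(0)\|_{2}$.
\end{lem}

\begin{proof}
At $y=0$ the left side of \eqref{orth0} is $O(\|f-B(0)\|_{2})$. On
$|y|\leq d_{0}$ its Jacobian differs from
$\operatorname{diag}(\|Q_{c_{j}}'\|_{2}^{2})$ by a matrix that is small when
$d_{0}$ and $\varepsilon_{0}$ are small. The contraction principle applies.
\end{proof}

The Jacobian is invertible and the test functions in \eqref{orth0} are smooth.
Hence, when $f=u(t)$ is an energy solution, the positions obtained from this
lemma in our applications are $C^{1}$ in time, by the implicit function
theorem.

\subsection{Commutator Expansions}
We need two versions of the expansion in \cite{GV1,GV2}, and we prove both.
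Up to the normalization of the Fourier transform, $[D^{\alpha}\px;w]$ has the
kernel
\begin{equation}\label{mu}
\widehat{w'}(\xi-\eta)\,\mu(\xi,\eta),\qquad
\mu=\frac{\xi|\xi|^{\alpha}-\eta|\eta|^{\alpha}}{\xi-\eta}
=(1+\alpha)\int_{0}^{1}|\eta+s(\xi-\eta)|^{\alpha}\dd s
\end{equation}
in frequency variables. It is a symmetric operator when $w$ is real. The first
version concerns slowly varying weights.

\begin{lem}\label{slow}
Let $\omega$ be a real smooth function with $\omega'\in C_{0}^{\infty}(\R)$,
let $t\geq1$, and put $w(x)=\omega(x/t)$. For real $f\in H^{\infty}$,
\begin{gather}
\|[D^{\alpha/2};w]f\|_{2}\lesssim t^{-\alpha/2}\|f\|_{2},\qquad
\|[D^{\alpha};w]f\|_{2}\lesssim t^{-\beta}\ns{f},\label{c1}\\
\int wfD^{\alpha}f=\int w\,(D^{\alpha/2}f)^{2}+O(t^{-\alpha}\|f\|_2^{2}),
\label{c2}\\
\|[D^{\alpha}\px;w]f-(1+\alpha)w'D^{\alpha}f\|_{2}\lesssim t^{-1-\beta}\ns{f},
\label{c3}\\
\|[D^{\alpha}\px;w]f\|_{H^{1}}\lesssim t^{-1}\|f\|_{H^{3}},\label{c4}\\
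\ip{f}{[D^{\alpha}\px;w]f}=(1+\alpha)\int w'(D^{\alpha/2}f)^{2}
+O(t^{-1-\alpha}\|f\|_2^{2}),\label{c5}\\
\ip{D^{\alpha}f}{[D^{\alpha}\px;w]f}=(1+\alpha)\int w'(D^{\alpha}f)^{2}
+O(t^{-1-\alpha}\ns{f}^{2}).\label{c6}
\end{gather}
\end{lem}

\begin{proof}
We have $\int|\theta|^{s}|\widehat{w'}(\theta)|\dd\theta\lesssim t^{-1-s}$ for
$s>-1$. By Young's inequality it suffices to bound the symbols in terms of
$\theta=\xi-\eta$. For \eqref{c1} and \eqref{c2} the symbols vanish on the
diagonal, and they multiply $\widehat{w'}(\theta)/(i\theta)$.

We use the inequalities
\[
\big||\xi|^{\alpha/2}-|\eta|^{\alpha/2}\big|\leq|\theta|^{\alpha/2},\qquad
\big||\xi|^{\alpha}-|\eta|^{\alpha}\big|\lesssim|\theta|^{\alpha}
+\mathbf{1}_{\{\alpha>1\}}|\theta||\eta|^{\alpha-1}.
\]
Since $\alpha-1<\alpha/2$, they give \eqref{c1} and, by \eqref{mu}, also
\eqref{c3}. They give \eqref{c2} as well, because the symmetrized symbol of the
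error is $\frac12(|\xi|^{\alpha/2}-|\eta|^{\alpha/2})^{2}$. Estimate
\eqref{c4} follows from
$\langle\xi\rangle\mu\lesssim\langle\theta\rangle^{3}\langle\eta\rangle^{3}$.

The symmetrized symbols of the errors in \eqref{c5} and \eqref{c6} are
\[
s_{1}=\mu-(1+\alpha)|\xi\eta|^{\alpha/2},\qquad
s_{2}=\tfrac12(|\xi|^{\alpha}+|\eta|^{\alpha})\mu-(1+\alpha)|\xi\eta|^{\alpha}.
\]
They are homogeneous of degrees $\alpha$ and $2\alpha$, and smooth where
$\xi\eta>0$. They are symmetric and vanish on the diagonal, so they vanish
there to second order. As $\alpha<2$, in the region
$\frac12\leq\xi/\eta\leq2$ we get
\[
|s_{1}|\lesssim\theta^{2}|\xi|^{\alpha-2}\lesssim|\theta|^{\alpha},\qquad
|s_{2}|\lesssim\theta^{2}|\xi|^{2\alpha-2}
\lesssim|\theta|^{\alpha}|\xi\eta|^{\alpha/2}.
\]
Elsewhere $|\xi|+|\eta|\lesssim|\theta|$, so
$|s_{1}|\lesssim|\theta|^{\alpha}$ and $|s_{2}|\lesssim|\theta|^{2\alpha}$.
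\end{proof}

The second version concerns a weight of unit width. As in \cite{Men}, the point
is that the remainder involves only the $L^{2}$ norm, whatever the order of
differentiation.

\begin{lem}\label{unit}
Let $\varpi(x)=\langle x\rangle^{-1-\alpha}$ and
$w(x)=\int_{-\infty}^{x}\varpi$. For each integer $\ell\geq1$ and each $M>0$
there is $C_{\ell,M}$ such that, for all real $f\in H^{\infty}$,
\[
\ip{\px^{\ell}f}{[D^{\alpha}\px;w]\px^{\ell}f}\geq
M\sum_{i=0}^{\ell}\int\varpi\,(\px^{i}f)^{2}-C_{\ell,M}\|f\|_{2}^{2}.
\]
\end{lem}

\begin{proof}
Let $a_{\alpha}>0$ be defined by
$|\lambda|^{\alpha}=a_{\alpha}\int(1-\cos\lambda y)|y|^{-1-\alpha}\dd y$, and
put
\[
\mathcal{K}(v)=\frac{(1+\alpha)a_{\alpha}}{2}\int_{0}^{1}\!\iint
\varpi(x+sy)\frac{(v(x+y)-v(x))^{2}}{|y|^{1+\alpha}}\dd x\dd y\dd s.
\]
With $\theta=\xi-\eta$ we have
\begin{multline*}
a_{\alpha}\int e^{is\theta y}(e^{i\eta y}-1)(e^{-i\xi y}-1)
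\frac{\mathrm{d}y}{|y|^{1+\alpha}}\\
=|\eta+s\theta|^{\alpha}+|\xi-s\theta|^{\alpha}-|s\theta|^{\alpha}
-|(1-s)\theta|^{\alpha}.
\end{multline*}
Integrating in $s$, we see that $\mathcal{K}$ has the kernel
$\widehat{\varpi}(\theta)(\mu-|\theta|^{\alpha})$. By \eqref{mu},
\begin{equation}\label{exact}
\ip{v}{[D^{\alpha}\px;w]v}=\mathcal{K}(v)+\int v^{2}D^{\alpha}\varpi.
\end{equation}
Moreover $|D^{\alpha}\varpi|\lesssim\varpi$. To see this, split the singular
integral for $D^{\alpha}\varpi(x)$ at $|y|=\langle x\rangle/2$. Use
$|\varpi''|\lesssim\langle x\rangle^{-3-\alpha}$ in the inner part and
$\varpi\in L^{1}$ in the outer part.

Let $J_{\varepsilon}$ be a standard mollifier supported in
$[-\varepsilon,\varepsilon]$, with $\varepsilon\leq1$. Since
$\varpi(x+y)\sim\varpi(x)$ for $|y|\leq1$, the Cauchy-Schwarz inequality gives
\[
\int\varpi(v-J_{\varepsilon}v)^{2}\lesssim\varepsilon^{\alpha}\mathcal{K}(v),
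\qquad
\int\varpi(v-J_{\varepsilon}v)^{2}\lesssim\varepsilon^{2}\int\varpi(v')^{2}.
\]
Apply the first bound to $\px^{\ell}f$ and the second to $\px^{i}f$ for
$i<\ell$. Also
$\|J_{\varepsilon}\px^{i}f\|_{2}\leq C_{\varepsilon}\|f\|_{2}$. For small
$\varepsilon$ it follows that
\[
\sum_{i=0}^{\ell}\int\varpi(\px^{i}f)^{2}\leq
C\varepsilon^{\alpha}\mathcal{K}(\px^{\ell}f)+C_{\varepsilon}\|f\|_{2}^{2},
\]
with $C$ independent of $\varepsilon$. Together with \eqref{exact}, this proves
the lemma.
\end{proof}

\section{The Weighted Energy Estimate}
We begin with the cutoff functions. Let
$\delta=\frac1{10}\min_{j\geq2}(c_{j}-c_{j-1})$, and fix
$\vartheta\in C_{0}^{\infty}((-1,1))$ with $\int\vartheta^{2}=1$. For
$2\leq j\leq N$ and $t\geq1$ put
\[
\zeta_{j}(t,x)=\frac{1}{\sqrt{\delta t}}\,
\vartheta\Big(\frac{x}{\delta t}-\frac{c_{j-1}+c_{j}}{2\delta}\Big),\qquad
\varphi_{j}(t,x)=\int_{-\infty}^{x}\zeta_{j}^{2}(t,y)\dd y.
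\]
Let $\varphi_{1}=1$ and $\varphi_{N+1}=0$, and define
\[
\chi_{j}=\varphi_{j}-\varphi_{j+1},\qquad\zeta=\sum_{j\geq2}\zeta_{j},\qquad
h=\sum_{j}\frac{\chi_{j}}{c_{j}^{2}},\qquad k=\sum_{j}\frac{\chi_{j}}{c_{j}}.
\]
Let $\cT$ be the union of the intervals
$|x-\frac12(c_{j-1}+c_{j})t|\leq\delta t$. These functions have the following
properties:
\begin{enumerate}
\item $\chi_{j}\geq0$, $\sum_{j}\chi_{j}=1$, and $\chi_{j}=1$ for
$|x-c_{j}t|\leq4\delta t$;
\item $\supp\zeta\subset\cT$, and outside $\cT$ each $\chi_{j}$ equals $0$ or
$1$;
\item $|\chi_{j}'|+|\pt\chi_{j}|\lesssim\zeta^{2}\lesssim t^{-1}$;
\item each of $-h'$, $-k'$, $\pt h$ and $\pt k$ is comparable to $\zeta^{2}$;
\item $h\sim1$, $k\geq c_{1}h$, and $k=c_{j}h$ where $\chi_{j}=1$;
\item $\chi_{j}$, $h$, $k$, $t^{1/2}\zeta$ and $t\pt h$ are weights of the form
allowed in Lemma \ref{slow}.
\end{enumerate}
Property (4) holds because the speeds increase with $j$, while
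$\pt\varphi_{j}=-(x/t)\zeta_{j}^{2}$ and $x/t\sim1$ on $\cT$.

Given positions $\rho_{j}(t)$ with $|\rho_{j}(t)-c_{j}t|\leq\delta t$, we write
\[
R_{j}=\sigma_{j}Q_{c_{j}}(\cdot-\rho_{j}(t)),\qquad R=\sum_{j}R_{j}.
\]
Then $D^{\alpha}R_{j}=R_{j}^{p}-c_{j}R_{j}$. By \eqref{decay} and
\eqref{tails}, for $i\neq j$ and $\ell\geq0$,
\begin{equation}\label{far}
\begin{gathered}
\|R_{j}\|_{H^{\ell}(|x-\rho_{j}|>\delta t)}\lesssim t^{-\nu},\qquad
\|R_{j}'\|_{H^{\ell}(|x-\rho_{j}|>\delta t)}\lesssim t^{-1-\nu},\\
\|R_{i}R_{j}'\|_{2}\lesssim t^{-1-\alpha}.
\end{gathered}
\end{equation}

The next proposition compares a solution with a general background $B$ close
to $R$. Its conclusion is linear in the source $e$, and this is what will give
uniqueness.

\begin{prop}\label{main}
For every $C_{1}\geq1$ there exist $T_{1},\varepsilon_{1},C_{2}>0$ with the
following property. Let $u$ be a smooth solution of \eqref{eq} on
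$[t_{1},t_{2}]\subset[T_{1},\infty)$. Let $\rho\in C^{1}([t_{1},t_{2}]:\R^N)$
and $B\in C^{1}([t_{1},t_{2}]:H^{\infty})$, and put $z=u-B$. Assume that there
are continuous functions $m=(m_{j})_{j}$ and $0\leq e\leq1$ of time such that,
on $[t_{1},t_{2}]$:
\begin{itemize}
\item[(a)] $|\rho_{j}-c_{j}t|\leq\delta t$, $|\dot\rho_{j}|\leq C_{1}(1+|m|)$
and $\|B-R\|_{H^{3}}\leq C_{1}t^{-\nu}$;
\item[(b)] the residual $E=\pt B-\px(D^{\alpha}B-B^{p})$ has the form
\[
E=-\sum_{j}m_{j}R_{j}'+g,\qquad\|g\|_{H^{1}}\leq e+C_{1}t^{-\nu}|m|;
\]
\item[(c)] $\ip{z}{R_{j}'}=0$ for all $j$, and $\ns{z}\leq\varepsilon_{1}$.
\end{itemize}
Then, for $t\in[t_{1},t_{2}]$,
\begin{gather}
|m(t)|\leq C_{2}\big(\ns{z(t)}+e(t)\big),\label{m}\\
\ns{z(t)}\leq C_{2}\Big(\ns{z(t_{2})}+\int_{t}^{t_{2}}e(s)\dd s\Big).
\label{back}
\end{gather}
\end{prop}

\begin{proof}
The implicit constants below may depend on $C_1$, but not on $T_{1}$ or
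$\varepsilon_{1}$. We take $T_1$ large and $\varepsilon_1$ small. Set
\begin{gather*}
\Pi=\frac{(B+z)^{p+1}-B^{p+1}}{p+1}-B^{p}z,\qquad
\Phi=\partial_{z}\Pi=(B+z)^{p}-B^{p},\\
\Psi=\partial_{B}\Pi=\Phi-pB^{p-1}z.
\end{gather*}
Then $\|\Phi\|_{2}\lesssim\ns{z}$ and $\|\Psi\|_{2}\lesssim\ns{z}^{2}$, and
\begin{equation}\label{zeq}
\pt z=\px(D^{\alpha}z-\Phi)-E.
\end{equation}
The quantity that measures the smoothing effect is
\[
\cD(t)=\int\zeta^{2}\big((D^{\alpha}z)^{2}+(D^{\alpha/2}z)^{2}+z^{2}\big).
\]

\step{1. The modulation parameters.}
Differentiating (c) gives $\ip{\pt z}{R_{j}'}=\dot\rho_{j}\ip{z}{R_{j}''}$. By
\eqref{zeq}, (a) and (b),
\begin{equation}\label{modeq}
\Big|\sum_{i}m_{i}\ip{R_{i}'}{R_{j}'}\Big|\lesssim(1+|m|)\ns{z}+\|g\|_{2}.
\end{equation}
The matrix $\ip{R_{i}'}{R_{j}'}$ is close to
$\operatorname{diag}(\|Q_{c_{j}}'\|_{2}^{2})$, so \eqref{m} follows. In
particular,
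\begin{equation}\label{gb}
t^{-\nu}|m|+\|g\|_{H^{1}}\lesssim t^{-\nu}\ns{z}+e.
\end{equation}

\step{2. The localized energy.}
Define
\begin{gather*}
F(t)=\int\Big(\tfrac12hzD^{\alpha}z+\tfrac12kz^{2}-h\Pi\Big),\\
\cA=\tfrac12(hD^{\alpha}+D^{\alpha}h),\qquad\cL=\cA+k-phB^{p-1}.
\end{gather*}
We claim that for some $\kappa>0$,
\begin{equation}\label{Fdot}
\dot F\geq\kappa\cD-C\big(t^{-\nu}\ns{z}^{2}+e\ns{z}\big).
\end{equation}
Differentiating $F$, we find
\[
\dot F=\int\Big(\tfrac12\pt h\,zD^{\alpha}z+\tfrac12\pt k\,z^{2}-\pt h\,\Pi\Big)
+\ip{\pt z}{\cA z+kz-h\Phi}-\int h\Psi\pt B.
\]
Integration by parts, together with $\px\Pi=\Phi z'+\Psi B'$, gives
\begin{align*}
\ip{\px D^{\alpha}z}{\cA z+kz}
&=-\tfrac12\ip{D^{\alpha}z}{[D^{\alpha}\px;h]z}
-\tfrac12\ip{z}{[D^{\alpha}\px;k]z},\\
-\ip{\Phi'}{\cA z}-\ip{\px D^{\alpha}z}{h\Phi}
&=\tfrac12\ip{\Phi}{h'D^{\alpha}z+[D^{\alpha}\px;h]z},\\
\ip{\Phi'}{h\Phi-kz}&=\int\Big(k'(z\Phi-\Pi)-\tfrac12h'\Phi^{2}-k\Psi B'\Big).
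\end{align*}
Also $\cA z+kz-h\Phi=\cL z-h\Psi$. We insert \eqref{zeq} in the formula for
$\dot F$ and expand the commutators by \eqref{c2}, \eqref{c3}, \eqref{c5} and
\eqref{c6}. The result is
\[
\dot F=A_{1}+A_{2}+A_{3}+A_{4}+O(t^{-\nu}\ns{z}^{2}),
\]
where
\begin{align*}
A_{1}&=-\frac{1+\alpha}{2}\int\big(h'(D^{\alpha}z)^{2}
+k'(D^{\alpha/2}z)^{2}\big)
+\frac12\int\big(\pt h\,(D^{\alpha/2}z)^{2}+\pt k\,z^{2}\big),\\
A_{2}&=\int\Big(\big(1+\tfrac{\alpha}{2}\big)h'\Phi D^{\alpha}z
-\tfrac12h'\Phi^{2}+k'(z\Phi-\Pi)-\pt h\,\Pi\Big),\\
A_{3}&=-\ip{\Psi}{h\px(D^{\alpha}B-B^{p})+kB'},\\
A_{4}&=-\ip{\cL E}{z}.
\end{align*}

\smallskip\noindent\S.1\quad By property (4), $A_{1}\gtrsim\cD$.

\smallskip\noindent\S.2\quad Let $\Gamma=|B|^{p-1}|z|+|z|^{p}$, so that
$|\Phi|\lesssim\Gamma$ and $|\Pi|\lesssim|z|\Gamma$. On $\cT$ we have
$|B|\lesssim t^{-\nu}$. By \eqref{c1},
\[
\|\zeta z\|_{L^{\infty}}\lesssim\|\zeta z\|_{H^{\alpha}}
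\lesssim\cD^{1/2}+t^{-1}\ns{z}.
\]
Since $\|z^{p-1}\|_{2}\lesssim\varepsilon_{1}$, it follows that
\begin{equation}\label{Gamma}
\|\zeta\Gamma\|_{2}\lesssim(t^{-\nu}+\varepsilon_{1})
\big(\cD^{1/2}+t^{-1}\ns{z}\big).
\end{equation}
Therefore
\[
|A_{2}|\lesssim\big(\cD^{1/2}+\|\zeta\Gamma\|_{2}\big)\|\zeta\Gamma\|_{2}
\lesssim(t^{-\nu}+\varepsilon_{1})\big(\cD+t^{-2}\ns{z}^{2}\big).
\]
The part containing $\cD$ is absorbed by $A_{1}$.

\smallskip\noindent\S.3\quad By (a), replacing $B$ with $R$ changes the second
factor in $A_{3}$ by $O(t^{-\nu})$ in $L^{2}$. That factor then becomes
\[
\sum_{j}(k-c_{j}h)R_{j}'-h\,\px\Big(R^{p}-\sum_{j}R_{j}^{p}\Big),
\]
which is $O(t^{-\nu})$ in $L^{2}$ by property (5) and \eqref{far}. Hence
$|A_{3}|\lesssim t^{-\nu}\ns{z}^{2}$.

\smallskip\noindent\S.4\quad Put $h_{j}=h-c_{j}^{-2}$. From
$(D^{\alpha}+c_{j}-pR_{j}^{p-1})R_{j}'=0$ we get
\[
\cL R_{j}'=\tfrac12h_{j}D^{\alpha}R_{j}'+\tfrac12D^{\alpha}(h_{j}R_{j}')
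+(k-c_{j}^{-1})R_{j}'-p\big(hB^{p-1}-c_{j}^{-2}R_{j}^{p-1}\big)R_{j}'.
\]
The functions $h_{j}$ and $k-c_{j}^{-1}$ vanish for
$|x-\rho_{j}|\leq3\delta t$, and
$D^{\alpha}R_{j}'=(pR_{j}^{p-1}-c_{j})R_{j}'$. So \eqref{far} and (a) give
$\|\cL R_{j}'\|_{2}\lesssim t^{-\nu}$. Also
$|\ip{\cL g}{z}|\lesssim\ns{g}\ns{z}$. By \eqref{gb},
$|A_{4}|\lesssim t^{-\nu}\ns{z}^{2}+e\ns{z}$. This proves \eqref{Fdot}.

\step{3. The localized masses.}
Let
\[
I_{j}=\frac12\int\chi_{j}(u^{2}-B^{2}),\qquad b_{j}=\ip{z}{R_{j}},\qquad
\mathcal{C}_{j}=[D^{\alpha}\px;\chi_{j}].
\]
The equations for $u$ and $B$ give
\begin{multline*}
\dot I_{j}=-\ip{z}{\mathcal{C}_{j}B}-\tfrac12\ip{z}{\mathcal{C}_{j}z}
+\frac{p}{p+1}\int\chi_{j}'\big((B+z)^{p+1}-B^{p+1}\big)\\
+\int\pt\chi_{j}\big(Bz+\tfrac12z^{2}\big)-\ip{\chi_{j}B}{E}.
\end{multline*}
By \eqref{c3}, \eqref{far} and (a), $\|\mathcal{C}_{j}B\|_{2}\lesssim t^{-\nu}$.
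The next three terms are $O(\cD+t^{-\nu}\ns{z})$, by \eqref{c5}, \eqref{Gamma}
and property (3). Finally $\|\chi_{j}B-R_{j}\|_{2}\lesssim t^{-\nu}$ and
$\ip{R_{j}}{R_{j}'}=0$, so $\ip{\chi_{j}B}{R_{i}'}=O(t^{-\nu})$ for all $i$.
Using \eqref{gb} we obtain
\begin{equation}\label{Idot}
|\dot I_{j}|\lesssim\cD+t^{-\nu}\ns{z}+e,\qquad
|I_{j}-b_{j}|\lesssim(t^{-\nu}+\varepsilon_{1})\ns{z}.
\end{equation}

\step{4. Coercivity.}
Clearly $|F|\lesssim\ns{z}^{2}$. We claim that for some $\kappa>0$,
\begin{equation}\label{Fcoer}
F\geq\kappa\ns{z}^{2}-C\sum_{j}b_{j}^{2}.
\end{equation}
Choose smooth functions $\psi_{0},\dots,\psi_{N}$ of $x/t$ with
$\sum\psi_{j}^{2}=1$. For $j\geq1$ we require that $\psi_{j}=1$ if
$|x-c_{j}t|\leq2\delta t$ and $\psi_{j}=0$ if $|x-c_{j}t|\geq3\delta t$. Put
$z_{j}=\psi_{j}\sqrt{h}\,z$, so that $\sum\ns{z_{j}}^{2}\sim\ns{z}^{2}$.

We have $2F=\ip{\cL z}{z}+O(\ns{z}^{3})$. By \eqref{c1} and \eqref{c2},
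\[
\ip{\cL z}{z}=\sum_{j=0}^{N}\int\Big((D^{\alpha/2}z_{j})^{2}
+\frac{k}{h}z_{j}^{2}-pB^{p-1}z_{j}^{2}\Big)+O(t^{-\alpha/2}\ns{z}^{2}).
\]
On $\supp\psi_{0}$ we have $k/h\geq c_{1}$ and $B=O(t^{-\nu})$. On
$\supp\psi_{j}$, $j\geq1$, we have $k/h=c_{j}$ and $B=R_{j}+O(t^{-\nu})$.
Moreover, for $j\geq1$,
\[
\ip{z_{j}}{R_{j}}=c_{j}^{-1}b_{j}+O(t^{-\nu}\ns{z}),\qquad
\ip{z_{j}}{R_{j}'}=O(t^{-\nu}\ns{z}).
\]
So \eqref{Fcoer} follows from \eqref{coer}, rescaled to the speeds $c_{j}$.

\step{5. Conclusion.}
It suffices to prove \eqref{back} at $t=t_{1}$. Let
\[
Z=\sup_{[t_{1},t_{2}]}\ns{z},\qquad
\Lambda=\ns{z(t_{2})}+\int_{t_{1}}^{t_{2}}e,\qquad
\varepsilon=T_{1}^{1-\nu}+\varepsilon_{1}.
\]
Integrating \eqref{Fdot} we get, for $t\in[t_{1},t_{2}]$,
\begin{equation}\label{int}
F(t)+\kappa\int_{t}^{t_{2}}\cD\leq C(\varepsilon Z^{2}+\Lambda Z).
\end{equation}
Since $|F|\lesssim Z^{2}$ and $Z\leq\varepsilon_{1}$, this shows first that
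$\int_{t_{1}}^{t_{2}}\cD\lesssim\varepsilon Z+\Lambda$. Then \eqref{Idot} gives
$|b_{j}(t)|\lesssim\varepsilon Z+\Lambda$. Returning to \eqref{int} and using
\eqref{Fcoer}, we find
$Z^{2}\lesssim\varepsilon Z^{2}+\Lambda Z+\Lambda^{2}$. For small
$\varepsilon$ this means $Z\lesssim\Lambda$.
\end{proof}

\section{Proof of Theorem \ref{A}}
\subsection{A priori estimates}
In this section the background is $B=R$. Its residual is
\begin{equation}\label{ER}
E=-\sum_{j}(\dot\rho_{j}-c_{j})R_{j}'+\px\Big(R^{p}-\sum_{j}R_{j}^{p}\Big).
\end{equation}
When $p=2$, the leading part of the interaction only changes the velocities of
the waves. Accordingly we put
\[
V_{j}=2\sum_{i\neq j}R_{i}(t,\rho_{j}(t))\quad\text{if }p=2,\qquad
V_{j}=0\quad\text{if }p=3,4,
\]
and $m_{j}=\dot\rho_{j}-c_{j}-V_{j}$. Note that $|V_{j}|\lesssim t^{-1-\alpha}$.

\begin{lem}\label{source}
If $|\rho_{j}-c_{j}t|\leq\delta t$ for all $j$, then
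$E=-\sum_{j}m_{j}R_{j}'+g$, where $\|g\|_{H^{\ell}}\lesssim t^{-1-\gamma}$ for
every $\ell\geq0$ and $\gamma<\gamma_{0}$.
\end{lem}

\begin{proof}
All the Sobolev norms of $g$ are bounded. By interpolation it suffices to show
that $\|g\|_{2}\lesssim t^{-1-\gamma_{0}}$. For $p=3,4$ we have
$|g|\lesssim\sum_{i\neq j}|R_{i}R_{j}'|$, and \eqref{far} applies. For $p=2$,
\begin{equation}\label{g2}
g=2\sum_{j}\sum_{i\neq j}R_{j}'\,\big(R_{i}-R_{i}(t,\rho_{j})\big).
\end{equation}
Where $|x-\rho_{j}|\leq\delta t$, the last factor is
$O(t^{-2-\alpha}|x-\rho_{j}|)$ by \eqref{decay}, and $xQ'\in L^{2}$. In the
complementary region $|R_{j}'|\lesssim t^{-2-\alpha}$, which controls
$R_{j}'R_{i}$. There we also have
$\|R_{j}'R_{i}(t,\rho_{j})\|_{2}\lesssim t^{-1-\nu}t^{-1-\alpha}$. Hence
$\|g\|_{2}\lesssim t^{-2-\alpha}$.
\end{proof}

Thus conditions (a) and (b) of Proposition \ref{main} hold for $B=R$, with
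$e=\|g\|_{H^{1}}$ and a constant $C_{1}$ that depends only on $\alpha$, $p$ and
the speeds. We now propagate regularity backward in time.

\begin{lem}\label{reg}
Let $\gamma\in(1,\gamma_{0})$. Let $u=R+z$ be a smooth solution on
$[t_{1},S]$, $t_1\geq1$, with $|\rho_{j}-c_{j}t|\leq\delta t$ and $z(S)=0$.
Assume that on this interval
\begin{equation}\label{reghyp}
\|z\|_{2}+|m|\lesssim t^{-\gamma},\qquad\|z\|_{H^{2}}\lesssim t^{-\nu}.
\end{equation}
Then $\|z(t)\|_{H^{\ell}}\lesssim t^{1/2-\gamma}$ for every integer
$\ell\geq2$. The constant does not depend on $t_{1}$ or $S$.
\end{lem}

\begin{proof}
With $w$ and $\varpi$ as in Lemma \ref{unit}, define
\[
q=1+\sum_{j}\big(\|\varpi\|_{L^{1}}-w(\cdot-\rho_{j})\big),\qquad
W=\sum_{j}\varpi(\cdot-\rho_{j}).
\]
Then $q\sim1$, $q'=-W$ and $|\pt q|\lesssim W$. Put
\[
v=\px^{\ell}z,\qquad Y=\int qv^{2},\qquad
X=\sum_{i\leq\ell}\int W(\px^{i}z)^{2}.
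\]
From \eqref{zeq} we obtain $\frac12\dot Y=A_{1}+A_{2}+A_{3}+A_{4}$, where
\begin{align*}
A_{1}&=\tfrac12\int\pt q\,v^{2}-\tfrac12\ip{v}{[D^{\alpha}\px;q]v},
&A_{2}&=-p\int qv\,\px^{\ell+1}(R^{p-1}z),\\
A_{3}&=-\int qv\,\px^{\ell+1}\Psi,
&A_{4}&=\int qv\,\px^{\ell}\Big(\sum_{j}m_{j}R_{j}'-g\Big).
\end{align*}

\smallskip\noindent\S.1\quad Apply Lemma \ref{unit} at each position
$\rho_{j}$. For every $M$ we get $A_{1}\geq MX-C_{M}\|z\|_{2}^{2}$.

\smallskip\noindent\S.2\quad By \eqref{tails}, $R^{p-1}$ and all its
derivatives are $O(W)$. We use Leibniz's rule and integrate by parts in the
term containing $vv'$. This gives $|A_{2}|\lesssim X$.

\smallskip\noindent\S.3\quad The function $\Psi$ is a linear combination of
the products $R^{p-n}z^{n}$ with $2\leq n\leq p$. In
$\px^{\ell+1}(R^{p-n}z^{n})$ we integrate by parts the term
$nR^{p-n}z^{n-1}v'$. Every other term contains at least two derivatives of $z$,
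each of order between $0$ and $\ell$, and of total order at most $\ell+1$. The
Gagliardo-Nirenberg inequalities and \eqref{reghyp} give
\[
|A_{3}|\lesssim\|z\|_{W^{1,\infty}}\|z\|_{H^{\ell}}^{2}
\lesssim t^{-\nu}\big(Y+\|z\|_{2}^{2}\big).
\]

\smallskip\noindent\S.4\quad By \eqref{tails} and Lemma \ref{source},
\[
|A_{4}|\lesssim|m|X^{1/2}+t^{-1-\gamma}Y^{1/2}
\lesssim X+t^{-\nu}Y+t^{-2\gamma}.
\]

For $M$ large, $A_{1}$ absorbs all the terms in $X$.Hence $\dot Y\geq-Ct^{-\nu}Y-Ct^{-2\gamma}$. Since $Y(S)=0$ and $\nu>1$,
Gronwall's inequality gives $Y(t)\lesssim t^{1-2\gamma}$.
\end{proof}

\subsection{Passage to the limit}
We use the compactness scheme of \cite{Mer,Mar}. Fix
$\gamma_{1}\in(\nu,\gamma_{0})$ and an integer $K$ with
$\gamma_{1}(1-2/K)\geq\nu$. We may assume that the number $\varepsilon_{1}$ in
Proposition \ref{main} is small compared with $\varepsilon_{0}$. Let
$r_{j}(t)=c_{j}t+x_{j}$. Take $T_{0}\geq T_{1}$ large, with
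$|x_{j}|+1\leq\delta T_{0}$. For $S>T_{0}$ let $u^{S}$ be the smooth solution
with $u^{S}(S)=R[r(S)]$.

Consider an interval $[t_{1},S]\subset[T_{0},S]$ on which $u^{S}$ exists and
has a decomposition $u^{S}=R[\rho]+z$, with $\rho\in C^{1}$ and
$\rho(S)=r(S)$, such that
\begin{equation}\label{boot}
\ip{z}{R_{j}'}=0,\qquad|\rho-r|\leq1,\qquad\|z\|_{H^{K}}\leq\varepsilon_{1}.
\end{equation}
By Theorem \ref{local} and Lemma \ref{mod} this holds for $t_{1}$ close to $S$.
On any such interval, Proposition \ref{main} and Lemma \ref{source} give, for
each $\gamma\in(1,\gamma_{0})$,
\begin{equation}\label{unif}
\ns{z}+|m|+|\dot\rho_{j}-c_{j}|\lesssim t^{-\gamma},\qquad
|\rho-r|\lesssim t^{1-\gamma}.
\end{equation}
Interpolating between the case $\gamma=\gamma_{1}$ and \eqref{boot}, we get
$\|z\|_{H^{2}}\lesssim t^{-\nu}$. Lemma \ref{reg} then yields
\begin{equation}\label{unif2}
\|z\|_{H^{\ell}}\lesssim t^{1/2-\gamma_{1}}\qquad\text{for all }\ell.
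\end{equation}

The constants in \eqref{unif} and \eqref{unif2} do not depend on $T_{0}$,
$t_{1}$ or $S$. If $T_{0}$ is large, both inequalities in \eqref{boot} are
therefore improved by a factor $\frac12$. By Theorem \ref{local}, Lemma
\ref{mod} and continuity, \eqref{boot} holds on all of $[T_{0},S]$.
Interpolating between \eqref{unif} and \eqref{unif2} with a high value of
$\ell$, we obtain $\|z\|_{H^{\ell}}\lesssim t^{-\gamma}$ for every $\ell$ and
every $\gamma<\gamma_{0}$.

On compact time intervals, $u^{S}$ and $\pt u^{S}$ are bounded in every
$H^{\ell}$ and the positions are uniformly Lipschitz. By the Arzel\`a-Ascoli
theorem there is a sequence $S_{n}\to\infty$ along which the positions converge
locally uniformly to some $\rho$, and $u^{S_{n}}$ converges to some $U$ in
$C_{\mathrm{loc}}([T_{0},\infty):H^{\ell}_{\mathrm{loc}})$ for all $\ell$. At
each time the convergence is also weak in $H^{\ell}$.

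Thus $U$ solves \eqref{eq} and satisfies \eqref{A1}. The equation then shows
that $U\in C^{\infty}([T_{0},\infty):H^{\infty})$. The orthogonality conditions
pass to the limit, so $\rho\in C^{1}$, and \eqref{A2} follows from
\eqref{unif}. This proves Theorem \ref{A}. \qed

\section{Proof of Theorem \ref{B}}
We apply Proposition \ref{main} twice, with two different backgrounds.

\step{1. Convergence of the phases.}
For large $t$, Lemma \ref{mod} with $B(y)=R[r(t)+y]$ gives a decomposition
\[
u=R[\rho]+z,\qquad\ip{z}{R_{j}'}=0,\qquad|\rho-r|+\ns{z}\to0,
\]
with $\rho\in C^{1}$. The derivation of \eqref{modeq} only pairs \eqref{zeq}
with the smooth functions $R_{j}'$. So it is valid here, with
$m_{j}=\dot\rho_{j}-c_{j}$ and with $g$ equal to the last term in \eqref{ER}.
That term tends to zero in $L^{2}$ because the waves separate. Hence
$\dot\rho_{j}\to c_{j}$. Consequently there is $T'$ such that
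\[
|\rho_{j}-c_{j}t|\leq\tfrac12\delta t,\qquad\ns{z}\leq\tfrac12\varepsilon_{1}
\qquad\text{for }t\geq T'.
\]

Fix $\gamma\in(1,\gamma_{0})$ and $t_{2}>t_{1}\geq T'$, with $T'$ large. Let
$u^{n}$ be smooth solutions that converge to $u$ in
$C([t_{1},t_{2}]:H^{\alpha/2})$. For large $n$ they have decompositions as
above, which converge uniformly to that of $u$. We apply Proposition
\ref{main} and Lemma \ref{source} to $u^{n}$ and let $n\to\infty$. This gives
\begin{gather*}
\ns{z(t_{1})}\lesssim\ns{z(t_{2})}+t_{1}^{-\gamma},\\
|\rho_{j}(t_{2})-\rho_{j}(t_{1})-c_{j}(t_{2}-t_{1})|
\lesssim\int_{t_{1}}^{t_{2}}\big(\ns{z(s)}+s^{-\gamma}\big)\dd s.
\end{gather*}
Letting $t_{2}\to\infty$ in the first inequality, we get
$\ns{z(t)}\lesssim t^{-\gamma}$. The second then shows that
$\rho_{j}(t)-c_{j}t$ has a limit $x_{j}$. So does $r_{j}(t)-c_{j}t$.

Let $U$ be the solution of Theorem \ref{A} with these phases, and denote its
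positions by $\rho^{U}$. Then
\begin{equation}\label{close}
\lim_{t\to+\infty}\ns{u(t)-U(t)}=0.
\end{equation}

\step{2. Local translations of $U$.}
For $|y|\leq1$ and large $t$ define
\[
U_{j}=U(t,\cdot-y_{j}),\qquad B(t,y)=\sum_{j}\chi_{j}U_{j},\qquad
\rho=\rho^{U}(t)+y.
\]
From now on $R_{j}$ and $R$ refer to these positions $\rho$. By \eqref{A1},
\eqref{far} and property (1),
\begin{equation}\label{Bclose}
\|B-R\|_{H^{3}}+\|\chi_{j}U_{j}'-R_{j}'\|_{H^{1}}
+\sup_{|s|\leq1}\|U(t,\cdot-s)\|_{H^{3}(\cT)}\lesssim t^{-\nu}.
\end{equation}
Now let $y=y(t)$ be any $C^{1}$ function with $|y|\leq1$. We claim that the
residual of $B(t,y(t))$ satisfies
\begin{equation}\label{claim}
E=-\sum_{j}\dot y_{j}R_{j}'+g,\qquad
\|g\|_{H^{1}}\lesssim t^{-1-\nu}|y|+t^{-\nu}|\dot y|.
\end{equation}

Indeed, $U$ is an exact solution and $\sum\chi_{j}=1$. Hence
$g=g_{1}+g_{2}+g_{3}+g_{4}$, where
\begin{align*}
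g_{1}&=-\sum_{j}\dot y_{j}(\chi_{j}U_{j}'-R_{j}'),
\qquad g_{2}=\sum_{j}\pt\chi_{j}\,(U_{j}-U),\\
g_{3}&=\px\Big(B^{p}-\sum_{j}\chi_{j}U_{j}^{p}\Big)
+\sum_{j}\chi_{j}'(U_{j}^{p}-U^{p}),\\
g_{4}&=-\sum_{j}[D^{\alpha}\px;\chi_{j}](U_{j}-U).
\end{align*}
We will use the formula
\begin{equation}\label{diff}
U_{j}-U=-\int_{0}^{y_{j}}U'(t,\cdot-s)\dd s.
\end{equation}
With \eqref{Bclose}, it gives
$\|U_{j}-U\|_{H^{2}(\cT)}\lesssim t^{-\nu}|y|$.

\smallskip\noindent\S.1\quad By \eqref{Bclose},
$\|g_{1}\|_{H^{1}}\lesssim t^{-\nu}|\dot y|$. The function $\pt\chi_{j}$ is
supported in $\cT$ and is $O(t^{-1})$ together with its derivative. So
$\|g_{2}\|_{H^{1}}\lesssim t^{-1-\nu}|y|$.

\smallskip\noindent\S.2\quad By property (2), $g_{3}$ is supported in $\cT$.
Write
\[
B^{p}-\sum_{j}\chi_{j}U_{j}^{p}
=(B^{p}-U^{p})-\sum_{j}\chi_{j}(U_{j}^{p}-U^{p}).
\]
Each difference of powers is a sum of products with one factor $U_{j}-U$ and
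$p-1\geq1$ factors taken from $U$, $U_{j}$ and $B$. As $H^{2}(\cT)$ is an
algebra, with a constant uniform for large $t$, we get
$\|g_{3}\|_{H^{1}}\lesssim t^{-2\nu}|y|\leq t^{-1-\nu}|y|$.

\smallskip\noindent\S.3\quad By \eqref{diff}, the term $g_{4}$ is controlled
once we show that
\begin{equation}\label{g4}
\|[D^{\alpha}\px;\chi_{j}]\,U'(t,\cdot-s)\|_{H^{1}}\lesssim t^{-1-\nu},
\qquad|s|\leq1.
\end{equation}
Write $U(t,\cdot-s)=\sum_{i}P_{i}+\eta$, where
$P_{i}=\sigma_{i}Q_{c_{i}}(\cdot-\rho_{i}^{U}-s)$. The contribution of $\eta$
satisfies \eqref{g4}, by \eqref{c4} and \eqref{A1}. For $P_{i}$, let
$\widetilde\chi=\chi_{j}-\delta_{ij}$, where $\delta_{ij}$ is the Kronecker
symbol. This function vanishes for $|x-c_{i}t|\leq4\delta t$. Constants commute
with $D^{\alpha}\px$, so
\[
[D^{\alpha}\px;\chi_{j}]P_{i}'=D^{\alpha}\px(\widetilde\chi P_{i}')
-\widetilde\chi\,\px\big((pP_{i}^{p-1}-c_{i})P_{i}'\big).
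\]
The $H^{1}$ norm of the right side is at most
$C\|P_{i}'\|_{H^{4}(|x-c_{i}t|>4\delta t)}$, which is $O(t^{-1-\nu})$ by
\eqref{tails}. This proves \eqref{g4}, and with it \eqref{claim}.

\step{3. Conclusion.}
Note that $B(t,0)=U(t)$ and $\partial_{y_{j}}B=-\chi_{j}U_{j}'$. By
\eqref{close} and \eqref{Bclose}, Lemma \ref{mod} applies for large $t$. It
gives a function $y(t)$ such that $z=u-B(t,y(t))$ satisfies
\[
\ip{z}{R_{j}'}=0,\qquad|y(t)|+\ns{z(t)}\to0.
\]
The same construction applies to smooth approximations of $u$ on any compact
interval of large times. By \eqref{A2}, \eqref{Bclose} and \eqref{claim}, they
satisfy the hypotheses of Proposition \ref{main} with $m=\dot y$ and
$e=Ct^{-1-\nu}|y|$. We pass to the limit as in Step 1 and then let
$t_{2}\to\infty$. With $Y(t)=\sup_{s\geq t}|y(s)|$, estimate \eqref{back} gives
\begin{equation}\label{zY}
\ns{z(t)}\lesssim\int_{t}^{\infty}s^{-1-\nu}|y(s)|\dd s\lesssim t^{-\nu}Y(t).
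\end{equation}
Since $y(t)\to0$, the integrated form of \eqref{m} gives
\[
Y(t)\lesssim\int_{t}^{\infty}\big(\ns{z(s)}+s^{-1-\nu}|y(s)|\big)\dd s
\lesssim t^{1-\nu}Y(t).
\]
As $\nu>1$, it follows that $Y(t)=0$ for large $t$. By \eqref{zY}, $z(t)=0$ as
well. Hence $u=U$ on some half-line $[T'',\infty)$.

It remains to treat a time $t<T''$ at which both solutions are defined. Let
$u^{n}$ be smooth approximations of $u$ on $[t,T'']$, and let $z=u^{n}-U$. Use
\eqref{zeq} with $B=U$, so that $E=0$. Then
\[
\Big|\frac{\mathrm{d}}{\mathrm{d}t}\|z\|_{2}^{2}\Big|
=2\Big|\int\Psi\,U'\Big|\lesssim\|z\|_{2}^{2}.
\]
Here $\Psi=z^{2}$ if $p=2$. If $p\geq3$, the functions $u^{n}$ are uniformly
bounded because $\alpha>1$. Gronwall's inequality gives
$\|u^{n}(t)-U(t)\|_{2}\leq C\|u^{n}(T'')-U(T'')\|_{2}$, with $C$ independent
of $n$. Therefore $u(t)=U(t)$, and Theorem \ref{B} is proved. \qed

\medskip
We close by finding the exact rate of convergence in the quadratic case. For
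$p=2$ we use the two further bounds
\begin{equation}\label{extra}
Q(x)\gtrsim\langle x\rangle^{-1-\alpha},\qquad
|Q''(x)|\lesssim\langle x\rangle^{-3-\alpha},
\end{equation}
which are recorded in \cite[Theorem 1.1]{Eyc}.

\begin{cor}\label{sharp}
Let $p=2$ and $\frac12<\alpha<2$, and let $U$ and $\rho$ be as in Theorem
\ref{A}. Then for large $t$,
\[
t^{-1-\alpha}\lesssim\|U(t)-R[\rho(t)]\|_{2}
\leq\|U(t)-R[\rho(t)]\|_{H^{\alpha/2}}\lesssim t^{-1-\alpha}.
\]
\end{cor}

\begin{proof}
Let $z=U-R$. By \eqref{extra}, the argument of Lemma \ref{source} also applies
to the derivative of \eqref{g2}. Thus $\|g\|_{H^{1}}\lesssim t^{-2-\alpha}$.
Proposition \ref{main} with $t_{2}\to\infty$ gives
\[
\ns{z}+|\dot\rho_{j}-c_{j}|\lesssim t^{-1-\alpha}.
\]

For the lower bound let $b=\ip{z}{R_{N}}$. We use \eqref{zeq} and \eqref{ER},
the identity $D^{\alpha}R_{N}'=(2R_{N}-c_{N})R_{N}'$, and $\ip{z}{R_{N}'}=0$.
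They give
\begin{align*}
\dot b&=2\sum_{i<N}\ip{z}{R_{i}R_{N}'}+\ip{z^{2}}{R_{N}'}
+\sum_{i<N}(\dot\rho_{i}-c_{i})\ip{R_{i}'}{R_{N}}
+2\sum_{i<j}\int R_{i}R_{j}R_{N}'\\
&=-\sum_{i<N}\int R_{i}'R_{N}^{2}+O(t^{-2-2\alpha}).
\end{align*}
For $i<N$ put $J_{i}=\int R_{i}R_{N}^{2}$. Then
\[
\dot J_{i}=(\dot\rho_{N}-\dot\rho_{i})\int R_{i}'R_{N}^{2}
=(c_{N}-c_{i})\int R_{i}'R_{N}^{2}+O(t^{-2-2\alpha}).
\]
Both $b$ and $J_{i}$ tend to zero as $t\to\infty$. Hence
\[
b=-\sum_{i<N}\frac{J_{i}}{c_{N}-c_{i}}+O(t^{-1-2\alpha}).
\]
By \eqref{extra}, $J_{i}\gtrsim t^{-1-\alpha}$ for each $i<N$. So
$\|z\|_{2}\gtrsim|b|\gtrsim t^{-1-\alpha}$ for large $t$.
\end{proof}

\end{document}
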